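\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{infthm}{Informal Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Alg}{\mathit{Alg}}
\newcommand{\SW}{\mathit{SW}}

\title{Posted Pricing at Minimum Average Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sekar's theorem on non-discriminatory pricing concerns a seller with convex
production costs who faces independent fractionally subadditive (XoS) buyers. It
says that one static price and one supply limit per good recover half the expected
welfare of any allocation algorithm. We give a short, self-contained proof. The
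idea is to treat half of a good's welfare contribution as a fixed cost of
production, and to sell the good at its minimum average cost. This one minimization
yields the price, the supply limit, and every inequality about costs that the proof
needs. The limit is automatically an integer, which closes a gap in the original
argument.
\end{abstract}

\section{Introduction}

A seller who posts one price per good asks nothing of the buyers and treats them
all alike. With one free copy of each good and XoS buyers, such a seller can secure
half the optimal expected welfare, by a rule that fits in a sentence: charge half
of what the good is expected to contribute to welfare~\cite{FGL}.
Sekar~\cite{Sekar} extended the guarantee to sellers who produce copies at
increasing marginal cost, using a framework that balances profit against surplus at
the expected level of production.

\begin{quote}
\emph{Is there an equally short pricing rule, with an equally short proof, when
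production is costly?}
\end{quote}

We show that there is. The rule is the textbook break-even price of a firm that has
a fixed cost to recover.

\medskip
\noindent\textbf{Market Model} There are $M$ goods and $N$ buyers with independent
XoS valuations. Making $n$ copies of good $i$ costs $C_i(n)$, where $C_i$ is
convex. In an \emph{on the fly} mechanism, each good has a price and a supply
limit, buyers shop one after another, and only the copies sold are produced.
Welfare is the buyers' total value less the cost of production.

\subsubsection*{Challenges: Choosing the Supply along with the Price}

A good that sells out must earn a large profit. A good that does not sell out must
leave the buyers a large surplus, and must not lose money. In~\cite{Sekar} the
supply limit is chosen first: it is the expected number of copies that the
benchmark algorithm allocates. The price is then solved from a profit-surplus
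equation. A structural lemma with three conditions gives the welfare bound, and
Jensen's inequality is used to verify the conditions.

An expected number of copies need not be an integer. The proof in~\cite{Sekar} is
written for the case where it is one, and a random limit is suggested otherwise.
That suggestion can lose more than any constant factor
(Appendix~\ref{app:examples}).\footnote{Our numbering of, and comments
on,~\cite{Sekar} refer to the 2016 arXiv version.} We avoid these steps by not
trying to match the benchmark's level of production.

\subsection{Summary of Contributions}

\subsubsection*{Central Result: A Direct Proof of the Black-Box Reduction}

\begin{infthm}
Let $r_i$ be half the expected contribution of good $i$ to the welfare of an
allocation algorithm. Post the price $\min_n (C_i(n)+r_i)/n$, and limit the supply
to a minimizing $n$. The resulting mechanism obtains half the algorithm's expected
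welfare.
\end{infthm}

\noindent\textbf{(Why is the proof simpler?)} By the definition of a minimum,
selling out earns exactly $r_i$, and \emph{no quantity earns more}. The first fact
is the profit bound. The second is the surplus bound: whatever quantity the
benchmark produces, the seller would keep at most $r_i$ of the resulting welfare,
and the rest would go to the buyers. This holds for each valuation profile
separately, so quantities are never averaged. There is no equation to solve, no
structural lemma, no use of Jensen's inequality and no rounding. Convexity is used
once, to see that a partly sold good makes no loss.

\subsubsection*{Extensions: Sampled Distributions and Unknown Valuations}

The rule depends on the buyers only through one number per good, and that number
can be estimated or guessed. Estimating it gives the sampling form of the theorem.
Guessing it gives an $O(\log M)$-approximation for a seller who knows only the
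optimal welfare, where~\cite[Theorem~5.2]{Sekar} has $O(\log M\log N)$.

\subsection{Related Work}

The model and the main theorem are due to Sekar~\cite{Sekar}, and we know of no
other proof that covers production costs. Earlier work on such
costs~\cite{BGMS,HK} uses dynamic prices against adversarial buyers.

Our contribution is the choice of price and limit; the accounting around it is
standard. Splitting the reward of a threshold into the threshold and the excess
over it goes back to Samuel-Cahn~\cite{SC}, and half the mean is the threshold used
by Kleinberg and Weinberg~\cite{KW}. Feldman, Gravin and Lucier~\cite{FGL} carried
this to XoS buyers by dividing welfare among goods along supporting clauses. With
one free copy per good, our prices are theirs. Crediting sold-out goods with their
profit, and the other goods with surplus and nonnegative profit, follows
\cite{Sekar}.

The argument of~\cite{FGL} has since been simplified through balanced
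prices~\cite{DFKL} and through linear programming duality~\cite{BK}. These proofs
concern goods that cost nothing to make, and treating copies of different cost as
different goods does not give them a common price. We bound the surplus for a fixed
set of remaining goods, as in~\cite{DKL,BK}. We pass to the final inventory by
independence and monotonicity, without a second valuation profile, as do Chawla,
Dang, Huang and Wang~\cite{CDHW}. Finally, Huang~\cite{Huang} shows that static
prices cannot beat the factor $\frac12$ for any fixed number of copies per good.

\section{Model and Preliminaries}

Let $\I$ be the set of $M$ goods. Good $i$ has marginal costs
$0\le c_i(1)\le c_i(2)\le\cdots$ and total cost $C_i(n)=c_i(1)+\dots+c_i(n)$, with
$C_i(0)=0$. Infinite marginal costs are allowed and model limited supply. We
discard goods with $c_i(1)=\infty$ and consider only allocations of finite cost.

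Buyer $j\in\{1,\dots,N\}$ has a valuation $v_j:2^{\I}\to\mathbb{R}_{\ge0}$. The
profile $\vec v$ is drawn from $\F=F_1\times\dots\times F_N$, and values have
finite expectations. An allocation gives each buyer $j$ a set $A_j\subseteq\I$. If
$n_i\le N$ buyers receive good $i$, its welfare is
$\SW=\sum_j v_j(A_j)-\sum_i C_i(n_i)$. We write $x^+=\max\{x,0\}$.

\medskip
\noindent\textbf{XoS Valuations and Oracle Access} A valuation $v$ is XoS if it is
a maximum of additive functions, called clauses. Thus each set $A$ has a
\emph{supporting clause} $a$, which satisfies
\[
v(S)\ge\sum_{i\in S}a(i)\quad\text{for all }S\subseteq\I,
\qquad\text{with equality for }S=A.
\]
An XoS oracle returns such a clause. A demand oracle returns a utility-maximizing
set at given prices. As in~\cite{Sekar}, exact expectations are computed by listing
the support of $\F$, and ``polynomial time'' counts this list as part of the input.
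Section~\ref{sec:sampling} needs only samples.

\subsubsection*{Seller's Mechanism: On the Fly Pricing}

The seller fixes a price $p_i$ and an integer limit $k_i$ for each good. Good $i$
is \emph{available} until $k_i$ copies have been sold. On arrival, a buyer takes a
set of available goods that maximizes her value minus its price, breaking ties
arbitrarily. The seller pays to produce only what is sold. Hence welfare equals the
seller's \emph{profit} plus the buyers' total utility, or \emph{surplus}.

The arrival order is arbitrary. An adversary may even choose each buyer after
seeing the valuations and purchases of the earlier ones. We use only that the set
of goods available to buyer $j$ is independent of $v_j$, which holds because $v_j$
plays no role before she arrives.

\section{On the fly mechanism for XoS buyers}
\label{sec:main}

\begin{theorem}[{\cite[Theorem~3.1]{Sekar}}]
\label{thm:main}
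Let $\F$ be a product distribution over XoS valuations, let the costs be convex,
and let $\Alg$ be any allocation algorithm. With access to $\Alg$ and an XoS
oracle, one can compute in polynomial time prices and integer limits whose on the
fly mechanism has expected welfare at least
$\frac12\E_{\vec v\sim\F}[\SW(\Alg(\vec v))]$, for every arrival order.
\end{theorem}

The reduction itself needs no demand oracle. With one, $\Alg$ can be taken to be a
$2$-approximation (Claim~\ref{clm:alloc} in the Appendix), which gives the
computational result of~\cite{Sekar}.

\begin{corollary}
With demand and XoS oracles, one can compute in polynomial time an on the fly
mechanism that obtains at least a quarter of the expected optimal welfare.
\end{corollary}

\noindent\textbf{Proof of Theorem~\ref{thm:main}}
Let $\Alg(\vec v)=(A_1,\dots,A_N)$, let $a_j$ be a supporting clause of $v_j$ for
$A_j$, and let $n_i$ be the number of copies of good $i$ allocated. Define the
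\emph{share} $X_i$ of good $i$, a random variable, and its \emph{target} $r_i$ by
\[
X_i=\sum_{j:\,i\in A_j}a_j(i)-C_i(n_i),\qquad r_i=\tfrac12\,\E[X_i^+].
\]
The shares add up to $\SW(\Alg(\vec v))$. Set
\begin{equation}
\label{eq:price}
p_i=\min_{1\le n\le N}\frac{C_i(n)+r_i}{n},
\qquad k_i=\text{an integer $n$ attaining the minimum}.
\end{equation}
Computing these takes one run of $\Alg$ and $N$ oracle calls per profile, and a
minimum of $N$ numbers per good. Let $R$ be the random set of goods still available
when the mechanism ends.

\subsubsection*{Part 1: Profit}

Selling $n$ copies of good $i$ earns $\pi_i(n)=p_in-C_i(n)$. By~\eqref{eq:price},
\begin{equation}
\label{eq:peak}
\pi_i(n)\le r_i\quad\text{for }0\le n\le N,\qquad\text{and}\qquad\pi_i(k_i)=r_i .
\end{equation}
Since $\pi_i$ is concave and is nonnegative at $0$ and at $k_i$, it is nonnegative
in between. So the seller's profit is always at least $\sum_{i\notin R}r_i$.

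\subsubsection*{Part 2: Surplus}

For a fixed set $T\subseteq\I$, let
$u_j(T)=\max_{S\subseteq T}\big(v_j(S)-\sum_{i\in S}p_i\big)$ be the utility of
buyer $j$ if she is offered $T$, and let $U_j(T)=\E[u_j(T)]$. Put
$T'=\{i\in T:X_i>r_i\}$. Taking $S=A_j\cap T'$ and using~\eqref{eq:peak}, we get
for every profile
\[
\sum_j u_j(T)\;\ge\;\sum_j\sum_{i\in A_j\cap T'}\big(a_j(i)-p_i\big)
\;=\;\sum_{i\in T'}\big(X_i-\pi_i(n_i)\big)\;\ge\;\sum_{i\in T}(X_i-r_i)^+ .
\]
Hence $\sum_jU_j(T)\ge\sum_{i\in T}s_i$ for every $T$, where
$s_i=\E[(X_i-r_i)^+]$.

The set $R_j$ that buyer $j$ is actually offered is independent of $v_j$, so her
expected utility is $\E[U_j(R_j)]$. This is at least $\E[U_j(R)]$, because
$R_j\supseteq R$ and $U_j$ is a deterministic, monotone set function. Summing over
$j$, the expected surplus is at least $\E\big[\sum_{i\in R}s_i\big]$.

\subsubsection*{Final step: Adding Profit and Surplus}

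The two parts give
\begin{equation}
\label{eq:min}
\E[\text{welfare}]\;\ge\;\E\Big[\sum_{i\notin R}r_i+\sum_{i\in R}s_i\Big]
\;\ge\;\sum_{i\in\I}\min\{r_i,s_i\}.
\end{equation}
Finally $s_i\ge\E[X_i^+]-r_i=r_i$, so the right side equals
$\sum_i r_i\ge\frac12\E[\SW(\Alg(\vec v))]$. \qed

\section{Generalizations}

The value of $r_i$ was used only in the last sentence of the proof.
Inequality~\eqref{eq:min} therefore holds whenever prices and limits are set
by~\eqref{eq:price} from \emph{any} targets $r_i\ge0$.

\subsection{Sample access to the distributions}
\label{sec:sampling}

For an additive error to be meaningful we scale values to $[0,1]$, as
in~\cite{FGL}.

\begin{corollary}
For every $\epsilon>0$, from $t=\lceil(MN/\epsilon)^2\rceil$ samples of $\F$ one
can compute an on the fly mechanism whose welfare, in expectation over the samples
and the buyers, is at least $\frac12\E[\SW(\Alg(\vec v))]-\epsilon$. The time and
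the number of calls to $\Alg$ and the XoS oracle are polynomial in $M$, $N$ and
$1/\epsilon$.
\end{corollary}

\begin{proof}
Keep $r_i=\frac12\E[X_i^+]$, and use as target the sample mean $\hat r_i$ of
$\frac12X_i^+$. Given the samples, the $i$th term of~\eqref{eq:min} is at least
$\min\{\hat r_i,\,2r_i-\hat r_i\}=r_i-|\hat r_i-r_i|$. Since
$a_j(i)\le v_j(\{i\})\le1$, we have $X_i^+\in[0,N]$. Therefore
$\E|\hat r_i-r_i|\le\sqrt{\operatorname{Var}\hat r_i}\le N/\sqrt t\le\epsilon/M$.
Now sum over the goods.
\end{proof}

\subsection{Unknown buyer valuations}

For a seller who knows only the optimal welfare, the mechanism
of~\cite[Theorem~5.2]{Sekar} guesses both a supply limit and a profit level, each
on a geometric scale. Rule~\eqref{eq:price} derives the first from the second, so
one guess suffices.

\begin{corollary}
Fix XoS valuations with optimal welfare $Z>0$, and let $L=\lceil\log_2(4M)\rceil$.
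Draw $\ell$ uniformly from $\{1,\dots,L\}$ and give every good the target
$2^{-\ell}Z$. The resulting mechanism has expected welfare at least $Z/(8L)$.
\end{corollary}

\begin{proof}
Let $X_i$ be the shares of an optimal allocation. Allocating good $i$ alone, to the
same buyers, has welfare at least $X_i$, so $X_i\le Z$. The goods with
$X_i\ge Z/(2M)$ have total share at least $Z/2$. For each of them, some
$\ell\in\{1,\dots,L\}$ satisfies $X_i/4\le2^{-\ell}Z\le X_i/2$. So with probability
at least $1/L$ its term in~\eqref{eq:min} is at least $X_i/4$. No term
of~\eqref{eq:min} is ever negative, and the bound follows.
\end{proof}

\appendix

\section{The Allocation Algorithm for Section~\ref{sec:main}}

Theorem~\ref{thm:main} does not depend on either appendix. The algorithm below is
that of Dobzinski, Nisan and Schapira~\cite{DNS}, as adapted to production costs
in~\cite[Claim~3.2]{Sekar}. Keeping a price for each copy shortens its analysis.

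\begin{claim}
\label{clm:alloc}
For any profile of XoS valuations, an allocation with at least half the optimal
welfare can be computed in polynomial time with demand and XoS oracles.
\end{claim}

\begin{proof}
For each good $i$ and each $n\le N$ with $c_i(n)<\infty$, create a copy with
initial price $c_i(n)$. Process the buyers in turn. Buyer $j$ is quoted the
cheapest copy of each good and demands a set $D_j$, with supporting clause $b_j$.
For each $i\in D_j$ she takes the quoted copy, from its current holder if there is
one, and its price becomes $b_j(i)$.

No price falls: if $b_j(i)$ were below the quoted price, she would strictly prefer
$D_j\setminus\{i\}$. The total price increase $\Delta_j$ in her turn equals her
utility for $D_j$ at the quoted prices. Let $\Delta=\sum_j\Delta_j$.

By the clause inequality, each buyer values the copies she holds at the end at no
less than their final prices. Marginal costs are nondecreasing, so the production
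cost is at most the sum of the initial prices of the held copies. The other copies
never changed price. Hence the welfare is at least $\Delta$.

Now take an optimal allocation $(O_1,\dots,O_N)$, of welfare $Z$. If it uses $m_i$
copies of good $i$, assign copies $1,\dots,m_i$ to their recipients, one each.
Buyer $j$ could have demanded $O_j$, so $\Delta_j$ is at least $v_j(O_j)$ minus the
final prices of her assigned copies. Over all buyers, these prices total at most
$\sum_iC_i(m_i)+\Delta$. Thus $\Delta\ge Z-\Delta$.
\end{proof}

\section{Two Examples}
\label{app:examples}

\noindent\textbf{Random supply limits.} When $\E[n_i]$ is fractional,
\cite{Sekar} suggests drawing the limit independently from the distribution of
$n_i$. Take one good of zero cost and one buyer, whose value is $1$ with
probability $\delta$ and $0$ otherwise. Let $\Alg$ allocate the good only when the
value is $1$, so that its expected welfare is $\delta$. The random limit is nonzero
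with probability $\delta$, and so the mechanism's expected welfare is at most
$\delta^2$. Rule~\eqref{eq:price} gives price $\delta/2$, limit $1$ and expected
welfare $\delta$.

\medskip
\noindent\textbf{Several copies per buyer.} Valuations here, as in the model
of~\cite{Sekar}, are defined on sets of goods. An aside in~\cite[Section~2]{Sekar}
says that the results carry over to multisets. For Theorem~\ref{thm:main} this is
not possible. Take one good with $C(n)=n^2/2$ for $n\le H$ and infinite cost
beyond the integer $H$. Take one buyer with value $\theta n$ for $n$ copies, where
$\Pr[\theta>x]=x^{-2}$ for $x\ge1$. At price $p$ and limit $k\le H$, she buys $k$
copies if $\theta>p$ and none if $\theta<p$. With $q=\max\{p,1\}$, the expected
welfare is $q^{-2}(2qk-k^2/2)\le2$. On the other hand, when $\theta\le H$,
producing the integer nearest to $\theta$ gives welfare at least $\theta^2/2-1/8$.
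The expected optimum is therefore at least $\ln H-1/8$, which is unbounded in $H$.

\end{document}
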